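\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,esint}
\usepackage{url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\allowdisplaybreaks

\title{An averaging criterion for vector fields:\\
matrix weights, anisotropic growth, and singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
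We characterize the anisotropic Musielak--Orlicz spaces of vector fields on which the
maximal operator and the Calder\'on--Zygmund operators are bounded. The integrand
$\Phi(x,\xi)$ is even, convex and of power growth in~$\xi$, and no continuity in~$x$ is
assumed. The criterion is the integrability of one scalar function, built from volumes
of sublevel sets of the averages of~$\Phi$ and~$\Phi^*$. It rests on a form of Diening's
averaging criterion in which cubes are replaced by their large subsets. As an
application, we characterize the maximal inequality on matrix-weighted variable Lebesgue
spaces with rough exponents. We also show that Diening's original criterion fails for
vector fields, already for two constant exponents attached to a smoothly rotating frame.

\medskip\noindent
\textbf{MSC~2020:} 42B25, 42B20, 46E30, 30L99.
\end{abstract}

\section{Introduction}

A theorem of Diening~\cite{D05} says that, for $1<p_-\le p_+<\infty$, the
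Hardy--Littlewood maximal operator~$M$ is bounded on $L^{p(\cdot)}(\R^n)$ as soon as the
averaging operators over disjoint cubes are uniformly bounded. Shalukhina~\cite{S26}
recently found a short proof that covers unbounded spaces of homogeneous type. The
scalar theory has advanced in other directions as well. Lerner proved that boundedness
of~$M$ passes from a concave Banach function space to its associate~\cite{L26dual}, and
he gave an integral test for the exponent~\cite{L26test}. Gon\c{c}alves, Oikari and
Roberts~\cite{GOR26} characterized the weighted spaces $L^{p(\cdot)}_w$, for which
Diening's criterion can fail.

The functions met in applications are often gradients or velocities, whose size may
depend on their direction. The general model is a modular $\int\Phi(x,f(x))\,d\mu(x)$,
where $f$ takes values in~$\R^m$ and $\Phi$ is convex in the second
variable~\cite{CGSW21,H23}. For $\Phi=|W(x)\xi|^p$ with constant~$p$, maximal and
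singular integral operators are governed by the matrix $A_p$
condition~\cite{TV97,NT97,V97,CG01,G03}. Nieraeth and Penrod~\cite{NP25} extended this to
$\Phi=|W(x)\xi|^{p(x)}$ with log-H\"older continuous exponents. To our knowledge, no
characterization was known for rough exponents or for general~$\Phi$. Scalar arguments
compare numbers where we must compare convex sets, and several of them use
self-improvement properties that fail for matrix weights~\cite{B01}. In this paper we
give a characterization for every~$\Phi$ of power growth.

Let $(\Omega,d,\mu)$ be a space of homogeneous type with a dyadic system~$\D$, and write
$\av f_E:=\fint_Ef\,d\mu$. For $f,g:\Omega\to\R^m$, put
\[
\mathcal M(f,g)(x):=\sup_{\substack{Q\ni x,\\Q\in\D}}\fint_Q|f(y)\cdot g(x)|\,d\mu(y).
\]
This is the support function, at~$g(x)$, of the convex-set-valued maximal function
of~$f$ from~\cite{BC22}. We say that $\mathcal M$ is \emph{bounded} on a space~$X$ of
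vector fields if
\[
\int_\Omega\mathcal M(f,g)\,d\mu\le C\,\|f\|_X\|g\|_{X'},
\]
where $X'$ is the associate space. For $m=1$ this is the boundedness of~$M$, and for
matrix weights it is the boundedness of the Christ--Goldberg maximal operator. Our first
theorem applies to all \emph{admissible} spaces (Definition~\ref{def:adm}), a class that
reflects the assumption $1<p_-\le p_+<\infty$.

\begin{theorem}[Averaging criterion]\label{th:avg}
Let $X$ be an admissible space of $\R^m$-valued functions on~$\Omega$. The following are
equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $\mathcal M$ is bounded on~$X$;
\item[\textnormal{(b)}] $\mathcal M$ is bounded on~$X'$;
\item[\textnormal{(c)}] the averaging operators
\[
T_\mathcal{E}f:=\sum_{E\in\mathcal E}\av f_E\,\one_E
\]
are uniformly bounded on~$X$, where $\mathcal E$ runs over the finite families of
pairwise disjoint sets, \emph{each of which fills at least half of some cube} from~$\D$.
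\end{enumerate}
If $\Omega=\R^n$ with Lebesgue measure, they are also equivalent to each of the
following:
\begin{enumerate}
\item[\textnormal{(d)}] \emph{every} Calder\'on--Zygmund operator is bounded on~$X$;
\item[\textnormal{(e)}] \emph{some} nondegenerate Calder\'on--Zygmund operator, such as a
single Riesz transform, is bounded on~$X$.
\end{enumerate}
\end{theorem}

For modular spaces the criterion can be made explicit. We call
$\Phi:\Omega\times\R^m\to[0,\infty)$ an \emph{integrand} if it is measurable in~$x$, even
and convex in~$\xi$, positive for $\xi\ne0$, and if for some $1<p_-\le p_+<\infty$,
\begin{equation}\label{eq:growth}
t^{p_-}\Phi(x,\xi)\le\Phi(x,t\xi)\le t^{p_+}\Phi(x,\xi)\quad\text{for all }t\ge1.
\end{equation}
We also require that $\Phi(\cdot,\xi)$ and $\Phi^*(\cdot,\eta)$ be integrable on balls for
all~$\xi,\eta$, where $\Phi^*(x,\eta):=\sup_\xi\{\xi\cdot\eta-\Phi(x,\xi)\}$. The
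Luxemburg norm of the modular $\varrho(f):=\int_\Omega\Phi(x,f(x))\,d\mu(x)$ defines the
space~$L^\Phi$. For a cube~$Q$ and a level $\lambda>0$, consider the convex bodies
\[
K_Q(\lambda):=\Big\{\xi:\fint_Q\Phi(x,\xi)\,d\mu(x)\le\lambda\Big\},\qquad
K^*_Q(\lambda):=\Big\{\eta:\fint_Q\Phi^*(x,\eta)\,d\mu(x)\le\lambda\Big\},
\]
and their normalized volume product
$v_Q(\lambda):=\lambda^{-m}\,|K_Q(\lambda)|\,|K_Q^*(\lambda)|$. With $\sup\emptyset:=0$,
set
\[
h_\varepsilon(x):=\sup\Big\{\lambda>0\ :\ \lambda\le\frac1{\mu(Q)}\ \text{ and }\
v_Q(\lambda)<\varepsilon\ \text{ for some }Q\in\D\text{ containing }x\Big\}.
\]

\begin{theorem}[Integral test]\label{th:test}
For every integrand~$\Phi$, the space $L^\Phi$ is admissible under an equivalent norm,
and the following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $X=L^\Phi$ satisfies the conditions of Theorem~\ref{th:avg};
\item[\textnormal{(ii)}] there is $C>0$ such that
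$\int_\Omega\sup_{Q\ni x}\Phi(x,\av f_Q)\,d\mu(x)\le C$ whenever $\varrho(f)\le1$;
\item[\textnormal{(iii)}] $h_\varepsilon\in L^1(\Omega,\mu)$ for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

For $\Phi=|W\xi|^2$, the quantity $v_Q(\lambda)$ is a constant multiple of
$(\det\av{W^2}_Q\det\av{W^{-2}}_Q)^{-1/2}$, and the test becomes the matrix $A_2$
condition of Treil and Volberg. For $\Phi=|\xi_1|^q+|\xi_2-b(x)\xi_1|^p$, a singular
integral~$T$ on~$L^\Phi$ encodes the commutator $[b,T]:L^q\to L^p$. Variable exponents,
matrix weights and commutators are thus governed by one condition.

Our main application concerns matrix weights. Let $p(\cdot)$ be measurable with
$1<p_-\le p_+<\infty$. Let $W$ be a measurable function with values in the symmetric
positive definite $m\times m$ matrices, such that $\|W\|^{p(\cdot)}$ and
$\|W^{-1}\|^{p'(\cdot)}$ are integrable on balls. The Christ--Goldberg operator is
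\[
M_Wu(x):=\sup_{Q\ni x}\fint_Q|W(x)W(y)^{-1}u(y)|\,d\mu(y).
\]
We write $W\in\mathcal A_{p(\cdot)}$ if the single-cube operators $T_{\{Q\}}$, $Q\in\D$,
are uniformly bounded in the norm $\|Wf\|_{p(\cdot)}$; see~\cite{CP24}. For $m=1$ and
$\Omega=\R^n$, the next theorem is the main result of~\cite{GOR26}.

\begin{theorem}[Matrix weights]\label{th:matrix}
The operator $M_W$ is bounded on $L^{p(\cdot)}$ \emph{if and only if}
$W\in\mathcal A_{p(\cdot)}$ and there exist $C\ge1$ and a positive
$h\in L^1(\Omega,\mu)$ such that, for all $Q\in\D$ and almost every $x\in Q$,
\begin{equation}\label{eq:density}
\begin{aligned}
\fint_Q\|W(x)W(y)^{-1}\|\,h(y)^{1/p(y)}\,d\mu(y)&\le C\,h(x)^{1/p(x)},\\
\fint_Q\|W(y)W(x)^{-1}\|\,h(y)^{1/p'(y)}\,d\mu(y)&\le C\,h(x)^{1/p'(x)}.
\end{aligned}
\end{equation}
\end{theorem}

Section~\ref{sec:prelim} contains the preliminaries. The proofs then take four steps:
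\begin{enumerate}
\item In Section~\ref{sec:decay}, we pass from averaging operators to sparse forms. The
mechanism is Diening's norm decay on level sets~\cite[Lemma~5.5]{D05}, as
in~\cite[Section~3]{S26}. Splitting generations into residue classes and deriving decay
from concavity are ideas of Lerner~\cite{L26dual}. We let the period of the splitting
grow with the depth, so that the argument needs only averages and scalar multipliers, and
no order structure.

\item In Section~\ref{sec:avg}, we prove Theorem~\ref{th:avg}, using the convex body
domination of~\cite{NPTV17} and an absorption argument modelled on
Hyt\"onen's~\cite{Hy21}. For scalar spaces on~$\R^n$, the equivalence of (a) and~(b) is
due to Lerner~\cite{L26dual}, and their relation to (d) and~(e) to Rutsky~\cite{R14} and
Nieraeth~\cite{N24}.

\item In Section~\ref{sec:test}, we prove Theorem~\ref{th:test}. Levels
$\lambda\le1/\mu(Q)$ appear in the scalar criteria~\cite{L26test,GOR26}, and volumes
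appear in the theory of matrix weights~\cite{V97,B01}.

\item In Section~\ref{sec:matrix}, we verify the criteria for concrete integrands. The
proof of Theorem~\ref{th:matrix} follows the plan of~\cite{GOR26}: an iteration in one
direction, and interpolation between two levels in the other.
\end{enumerate}

Finally, one may ask whether whole cubes suffice in Theorem~\ref{th:avg}(c) for the
unweighted vector analogue of $L^{p(\cdot)}$, given by
\begin{equation}\label{eq:frame}
\Phi(x,\xi)=\sum_{i=1}^m|\xi\cdot e_i(x)|^{p_i(x)},
\end{equation}
where $e_1,\dots,e_m$ is a measurable orthonormal frame and $1<p_-\le p_i(x)\le p_+<\infty$.
On bounded spaces they do, as in Kopaliani's scalar theorem~\cite{K07}. On~$\R^n$ they do
not, as we show in Section~\ref{sec:example}.

\begin{theorem}[Whole cubes]\label{th:cubes}
Let $\Phi$ be of the form~\eqref{eq:frame}.
\begin{enumerate}
\item[\textnormal{(a)}] If $\mu(\Omega)<\infty$, then $\mathcal M$ is bounded on~$L^\Phi$
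if and only if the single-cube operators $T_{\{Q\}}$, $Q\in\D$, are uniformly bounded
on~$L^\Phi$.
\item[\textnormal{(b)}] Let $\Omega=\R^n$ and $m=2$, and let $p_1=p$ and $p_2=q$ be
constants with $0<\frac1p-\frac1q\le\frac1n$. There is a \emph{smooth} frame for which
the averaging operators over all families of pairwise disjoint cubes are uniformly
bounded on~$L^\Phi$, while $\mathcal M$ and every Riesz transform are unbounded.
\end{enumerate}
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

Throughout, $d$ is a quasi-metric on~$\Omega$, and $\mu$ is a Borel measure for which
balls are measurable and $0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$. The space may be
bounded or unbounded. We use the following form of the construction of Hyt\"onen and
Kairema~\cite{HK12}; see~\cite[Section~2]{S26}.

\begin{theorem}[Dyadic system]\label{th:HK}
There are $C_\mathrm D\ge1$ and a finite union $\D=\bigcup_{t=1}^J\D^t$ of countable
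families of Borel sets, called \emph{cubes}, such that:
\begin{enumerate}
\item[\textnormal{(a)}] each \emph{grid}~$\D^t$ is the union of partitions $\D^t_k$
of~$\Omega$, $k\in\mathbb Z$, and $\D^t_{k+1}$ refines~$\D^t_k$;
\item[\textnormal{(b)}] $\mu(Q)\le C_\mathrm D\,\mu(Q')$ whenever $Q'\in\D^t_{k+1}$ lies
in $Q\in\D^t_k$;
\item[\textnormal{(c)}] every cube lies in a ball, and every ball lies in a cube, of at
most $C_\mathrm D$ times its measure.
\end{enumerate}
\end{theorem}

By~(c), replacing cubes with balls changes $\mathcal M$ and $M_W$ only by a bounded
factor. We regard cubes as sets, regardless of the index~$k$. If $Q'\subsetneq Q$ belong
to one grid, then
\begin{equation}\label{eq:ring}
\mu(Q\setminus Q')\ge\mu(Q)/C_\mathrm D,
\end{equation}
because the first partition that splits~$Q$ has a piece disjoint from~$Q'$. In~$\R^n$ we
take for~$\D$ the usual $3^n$ shifted dyadic grids.

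The following spaces belong to the class of directional Banach function spaces of
Nieraeth~\cite{N24matrix}.

\begin{definition}\label{def:adm}
Let $\|\cdot\|_X$ be a norm, with the value~$\infty$ allowed, on the measurable functions
$\Omega\to\R^m$. Let $X$ be the set where it is finite, and put
$\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int_\Omega|f\cdot g|\,d\mu$. We call~$X$
\emph{admissible} if:
\begin{enumerate}
\item[\textnormal{(i)}] $\|f\|_X=\sup_{\|g\|_{X'}\le1}\int_\Omega|f\cdot g|\,d\mu$ for every
measurable~$f$;
\item[\textnormal{(ii)}] $\xi\one_B\in X\cap X'$ for every ball~$B$ and every $\xi\in\R^m$;
\item[\textnormal{(iii)}] there are $s,L\in[1,\infty)$ such that, for $Y=X$ and for $Y=X'$,
all finite families of disjointly supported functions satisfy
\[
\sum_j\|f_j\|_Y^s\le L^s\,\Big\|\sum_jf_j\Big\|_Y^s.
\]
\end{enumerate}
\end{definition}

The definition is symmetric in $X$ and~$X'$. By~(i), the norm obeys Fatou's lemma, and
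$\|\sigma f\|_X\le\|f\|_X$ for scalar functions $|\sigma|\le1$. By~(ii), bounded
functions of bounded support belong to~$X$, and $X$ embeds into $L^1(B)$ for every
ball~$B$.

Let $\mathfrak E$ be the set of families in Theorem~\ref{th:avg}(c). Thus each
$E\in\mathcal E\in\mathfrak E$ lies in a cube~$Q_E$ with $\mu(E)\ge\frac12\mu(Q_E)$. Put
\[
[X]:=\sup_{\mathcal E\in\mathfrak E}\|T_\mathcal E\|_{X\to X}\ge1.
\]
Since $\int T_\mathcal Ef\cdot g\,d\mu=\int f\cdot T_\mathcal Eg\,d\mu$, we have
$[X']=[X]$.

For an integrand~$\Phi$, we abbreviate $\Phi(x,f(x))$ to~$\Phi(f)$ and write $\varrho^*$
for the modular of~$\Phi^*$.

\begin{lemma}[Toolbox for integrands]\label{le:toolbox}
Let $\Phi$ be an integrand. The following hold:
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(conjugation)} $\Phi^*$ is an integrand, $\Phi^{**}=\Phi$,
and $|\xi\cdot\eta|\le\Phi(x,\xi)+\Phi^*(x,\eta)$.
\item[\textnormal{(b)}] \emph{(norm and modular)} $\varrho(f)$ lies between
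$\|f\|_\Phi^{p_-}$ and $\|f\|_\Phi^{p_+}$.
\item[\textnormal{(c)}] \emph{(norming function)} If $0<\varrho(f)<\infty$, there is a
function~$g$, vanishing where $f$ does, with
$\varrho^*(g)\le\varrho(f)=\int_\Omega f\cdot g\,d\mu$.
\item[\textnormal{(d)}] \emph{(admissibility)} $L^\Phi$ is admissible under an equivalent
norm, and its associate space is~$L^{\Phi^*}$ with an equivalent norm.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugating~\eqref{eq:growth} gives the same inequalities for~$\Phi^*$ with the exponents
$(p_+)'$ and~$(p_-)'$. The rest of~(a) is standard, and (b) follows
from~\eqref{eq:growth}.

For~(c), let $g_0(x)$ be a measurable subgradient of $\Phi(x,\cdot)$ at~$f(x)$;
see~\cite[Chapter~14]{RW98}. Then $\Phi(f)+\Phi^*(g_0)=f\cdot g_0\le\Phi(2f)$, so
$\varrho^*(g_0)<\infty$. By convexity,
$g:=\varrho(f)\,(\varrho(f)+\varrho^*(g_0))^{-1}g_0$ has the required properties.

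By (a), (c) and truncation, the norm associate to $\|\cdot\|_{\Phi^*}$ lies between
$\|\cdot\|_\Phi$ and $2\|\cdot\|_\Phi$, and likewise with the roles reversed. Being an
associate norm, it satisfies Definition~\ref{def:adm}(i). Condition~(ii) is the local
integrability of $\Phi$ and~$\Phi^*$. If the $f_j$ are disjointly supported and
$\|\sum f_j\|_\Phi=1$, then (b) gives $\sum\|f_j\|_\Phi^{p_+}\le\sum\varrho(f_j)=1$. The
same argument applies to~$\Phi^*$, and (iii) follows.
\end{proof}

We need one fact from linear algebra, due to Auerbach. Let $Z\subset\R^m$ be compact.
Among the bases of its linear span that lie in~$Z$, choose one whose parallelepiped has
the largest volume, and complete it by zero vectors to a list $z_1,\dots,z_m$. By Cramer's
rule,
\begin{equation}\label{eq:auerbach}
\text{every }z\in Z\text{ can be written as }z=\sum_{i=1}^mc_iz_i\text{ with }|c_i|\le1.
\end{equation}

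\begin{lemma}[Coordinates]\label{le:coord}
Let $0<\mu(E)<\infty$ and $f\in L^1(E;\R^m)$. There are scalar functions
$\sigma_i,\alpha_i$ on~$E$ with $|\sigma_i|\le1$ and $\av{|\alpha_i|}_E\le1$ such that the
vectors $z_i:=\av{\sigma_if}_E$ satisfy $f=\sum_{i=1}^m\alpha_iz_i$ almost everywhere
on~$E$. In particular,
\begin{equation}\label{eq:coord}
\max_i|z_i\cdot\eta|\le\fint_E|f\cdot\eta|\,d\mu\le\sum_{i=1}^m|z_i\cdot\eta|
\quad\text{for all }\eta\in\R^m.
\end{equation}
\end{lemma}
\begin{proof}
The set $Z:=\{\av{\sigma f}_E:|\sigma|\le1\}$ is compact, by the weak$^*$ compactness of
the unit ball of~$L^\infty$. Choose $z_i$ as in~\eqref{eq:auerbach}. If $\eta\perp Z$,
then $f\cdot\eta=0$ almost everywhere, so $f$ takes its values in the span of~$Z$. Let
$\alpha_i$ be its coordinates, with $\alpha_i:=0$ if $z_i=0$. Then $\av{|\alpha_i|}_E$ is
the $i$th coordinate of $\av{\operatorname{sgn}(\alpha_i)f}_E\in Z$, and so it is at
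most~$1$.
\end{proof}

We close with the terminology for singular integrals on~$\R^n$. A
\emph{Calder\'on--Zygmund operator}~$T$ is bounded on~$L^2$ and is given, off the support
of the function, by a real kernel with $|\mathcal K(x,y)|\le C|x-y|^{-n}$ and
\[
|\mathcal K(x,y)-\mathcal K(x',y)|+|\mathcal K(y,x)-\mathcal K(y,x')|
\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\,|x-y|^{-n}
\]
for $|x-x'|\le\frac12|x-y|$, where $\omega$ is a Dini modulus of continuity. It acts on
vector fields componentwise, and it is \emph{bounded} on~$X$ if $\|Tf\|_X\le C\|f\|_X$ for
all bounded~$f$ of compact support. We call~$T$ \emph{nondegenerate} if there is $c>0$
such that, for all $y\in\R^n$ and $R>0$, some~$x$ with $|x-y|\ge R$ satisfies
$\min\{|\mathcal K(x,y)|,|\mathcal K(y,x)|\}\ge cR^{-n}$. Each Riesz transform is
nondegenerate.

\section{Norm Decay and Sparse Forms}
\label{sec:decay}

A family $\mathcal S$ of cubes is \emph{$\gamma$-sparse} if its cubes have pairwise
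disjoint subsets of measure at least $\gamma\mu(Q)$. Its \emph{sparse form} is
\[
\Lambda_\mathcal S(f,g):=\sum_{Q\in\mathcal S}\frac1{\mu(Q)}
\int_Q\int_Q|f(y)\cdot g(x)|\,d\mu(y)\,d\mu(x).
\]

\begin{theorem}[Sparse bound]\label{th:sparse}
Let $X$ be admissible with $[X]<\infty$, and let $\gamma\in(0,1)$. There is $C>0$ such that
$\Lambda_\mathcal S(f,g)\le C\,\|f\|_X\|g\|_{X'}$ for every $\gamma$-sparse family
$\mathcal S\subset\D$.
\end{theorem}

We first fix some notation. Let $\mathcal S$ be a finite family of cubes from one grid.
The \emph{generation} of $Q\in\mathcal S$ is the number of cubes of~$\mathcal S$ that
strictly contain it. Let $\mathcal S_k(Q)$ consist of the cubes $R\in\mathcal S$,
$R\subseteq Q$, whose generation exceeds that of~$Q$ by~$k$, and put
\[
\Omega_k^Q:=\bigcup_{R\in\mathcal S_k(Q)}R,\qquad
E_k^Q:=\Omega_k^Q\setminus\Omega_{k+1}^Q,\qquad
B_k^Q:=Q\setminus\Omega_{k+1}^Q.
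\]
The sets $E_k^Q$, $k\ge0$, partition~$Q$, and $B_k^Q=E_0^Q\cup\dots\cup E_k^Q$. In the next
lemma we assume that
\begin{equation}\label{eq:half}
\mu(E_0^Q)\ge\tfrac12\,\mu(Q)\quad\text{for all }Q\in\mathcal S.
\end{equation}

\begin{lemma}[Norm decay]\label{le:decay}
Let $X$ be admissible with $[X]<\infty$, and put
$\theta:=(1-(2L[X])^{-s})^{1/s}<1$. Let $\mathcal S$ satisfy~\eqref{eq:half}, let
$l\ge0$, and let $\mathcal S'$ consist of the cubes of~$\mathcal S$ whose generation lies
in a fixed residue class modulo $l+1$. Then
$\{B_l^Q\}_{Q\in\mathcal S'}\in\mathfrak E$, and for all vectors $z_Q\in\R^m$,
\[
\Big\|\sum_{Q\in\mathcal S'}z_Q\one_{E_l^Q}\Big\|_X
\le L\theta^l\,\Big\|\sum_{Q\in\mathcal S'}z_Q\one_{B_l^Q}\Big\|_X.
\]
\end{lemma}
\begin{proof}
If $Q'\subsetneq Q$ both belong to~$\mathcal S'$, then $Q'\subseteq\Omega_{l+1}^Q$. Hence
the sets $B_l^Q$ are pairwise disjoint, and the first claim follows from~\eqref{eq:half}.

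For $0\le k\le l$, define
\[
G_k:=\sum_{Q\in\mathcal S'}z_Q\one_{E_k^Q},\qquad
H_k:=G_k+\dots+G_l=\sum_{Q\in\mathcal S'}\sum_{R\in\mathcal S_k(Q)}z_Q\one_{R\cap B_l^Q}.
\]
The sets $R\cap B_l^Q$ in the last sum are pairwise disjoint, and each contains the
corresponding~$E_0^R$. So they form a family $\mathcal E\in\mathfrak E$. On
$R\cap B_l^Q$ we have $G_k=z_Q\one_{E_0^R}$, and the average of this function is
$z_Q$ times a number in $[\frac12,1]$. Thus $H_k$ is obtained from $T_\mathcal EG_k$ by
multiplication with a scalar function bounded by~$2$, and
$\|H_k\|_X\le2[X]\,\|G_k\|_X$.

The functions $G_k$ are disjointly supported and belong to~$X$. By
Definition~\ref{def:adm}(iii),
\[
S_k:=\sum_{j=k}^l\|G_j\|_X^s\le L^s\|H_k\|_X^s\le(2L[X])^s\,\|G_k\|_X^s.
\]
Therefore $S_{k+1}=S_k-\|G_k\|_X^s\le\theta^sS_k$ for $k<l$. By induction,
$\|G_l\|_X^s=S_l\le\theta^{sl}S_0\le\theta^{sl}L^s\|H_0\|_X^s$, which is the claim.
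\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
\textbf{Step~1: Reduction.} We may assume that $\mathcal S$ is finite and lies in one
grid. The sets $\Omega_k^Q$ decrease in~$k$, and sparseness gives
\[
(k+1)\,\mu(\Omega_k^Q)\le\sum_{R\in\mathcal S,\,R\subseteq Q}\mu(R)\le\gamma^{-1}\mu(Q).
\]
Splitting $\mathcal S$ according to the generation modulo $\lceil2/\gamma\rceil$, and
recomputing generations within each part, we may therefore assume~\eqref{eq:half}.

\paragraph*{Step~2: One depth at a time.} Every point of $Q\times Q$ belongs to
$E_l^Q\times B_l^Q$ or to $B_l^Q\times E_l^Q$ for some $l\ge0$. Fix~$l$ and a residue
class~$\mathcal S'$ as in Lemma~\ref{le:decay}. Apply Lemma~\ref{le:coord} to~$f$ on each
of the disjoint sets $B_l^Q$, $Q\in\mathcal S'$, and join the resulting multipliers into
functions $\sigma_1,\dots,\sigma_m$ bounded by~$1$. With
$z_{Q,i}:=\av{\sigma_if}_{B_l^Q}$, estimate~\eqref{eq:coord} and Lemma~\ref{le:decay} give
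\begin{align*}
\sum_{Q\in\mathcal S'}\frac1{\mu(Q)}\int_{E_l^Q}\int_{B_l^Q}&|f(y)\cdot g(x)|\,d\mu(y)\,d\mu(x)
\le\sum_{i=1}^m\Big\|\sum_{Q\in\mathcal S'}z_{Q,i}\one_{E_l^Q}\Big\|_X\|g\|_{X'}\\
&\le L\theta^l\sum_{i=1}^m\Big\|\sum_{Q\in\mathcal S'}\av{\sigma_if}_{B_l^Q}\one_{B_l^Q}\Big\|_X\|g\|_{X'}
\le mL\theta^l\,[X]\,\|f\|_X\|g\|_{X'}.
\end{align*}
Since $[X']=[X]$, the integrals over $B_l^Q\times E_l^Q$ obey the same bound, with the
roles of $f$ and~$g$ exchanged. There are $l+1$ residue classes for each~$l$, so
\[
\Lambda_\mathcal S(f,g)\le2mL\,[X]\sum_{l=0}^\infty(l+1)\,\theta^l\,\|f\|_X\|g\|_{X'}.
\qedhere
\]
\end{proof}

\section{Proof of the Averaging Criterion}
\label{sec:avg}

\begin{proof}[Proof of Theorem~\ref{th:avg}]
\textbf{Step~1: The maximal operator.} For $\mathcal E\in\mathfrak E$ we have
$|T_\mathcal Ef\cdot g|\le2\,\mathcal M(f,g)$ pointwise. Hence (a) implies~(c).

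Conversely, assume~(c). By monotone convergence, it suffices to estimate the supremum
in~$\mathcal M$ over a finite family $\mathcal F$ of cubes from one grid. We construct a
subfamily~$\mathcal S$, starting with the maximal cubes of~$\mathcal F$. Once $Q$ has been
selected, write $f=\sum\alpha_iz_i$ on~$Q$ as in Lemma~\ref{le:coord}, and put
$\alpha:=\sum|\alpha_i|$. Then select the maximal cubes $R\in\mathcal F$, $R\subseteq Q$,
with $\av\alpha_R>2m$. Since $\av\alpha_Q\le m$, they cover at most half of~$Q$. Thus
$\mathcal S$ is $\frac12$-sparse.

Let $R\in\mathcal F$, and let $Q$ be the smallest selected cube containing it. The
function~$\alpha$ attached to~$Q$ satisfies $\av\alpha_R\le2m$, so
by~\eqref{eq:coord},
\[
\fint_R|f\cdot\eta|\,d\mu\le2m\max_i|z_i\cdot\eta|\le2m\fint_Q|f\cdot\eta|\,d\mu
\quad\text{for all }\eta\in\R^m.
\]
Taking $\eta=g(x)$ and integrating in~$x$, we bound the integral of the supremum by
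$2m\,\Lambda_\mathcal S(f,g)$. Now (a) follows from Theorem~\ref{th:sparse}. Since
$[X']=[X]$, condition~(b) is equivalent to~(c) as well.

\paragraph*{Step~2: Proof that (c) implies (d).} Let $T$ be a Calder\'on--Zygmund operator
and $f$ a bounded function of compact support. By the convex body domination
theorem~\cite[Theorem~3.4]{NPTV17}, there is a $\gamma$-sparse family~$\mathcal S$ of
Euclidean cubes such that, for almost every~$x$,
\[
|Tf(x)\cdot\eta|\le C\sum_{Q\in\mathcal S}\one_Q(x)\fint_Q|f(y)\cdot\eta|\,dy
\quad\text{for all }\eta\in\R^m,
\]
with $\gamma$ and~$C$ independent of~$f$. Replace each cube by a cube from~$\D$ that
contains it and has comparable measure. By sparseness, each cube from~$\D$ is used
boundedly many times, and the new family is again sparse. So (d) follows from
Theorem~\ref{th:sparse}. Clearly (d) implies~(e).

\paragraph*{Step~3: Proof that (e) implies (c).} Let $T$ be nondegenerate and bounded
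on~$X$ with norm~$\|T\|$. Let $\mathcal E=\{E_j\}\in\mathfrak E$, with cubes $Q_j$ of
centre~$y_j$ and side~$\ell_j$, numbered so that $\ell_j$ is nondecreasing. Given a large
number~$D$, choose $x_j$ with $|x_j-y_j|\ge D\ell_j$ and
\[
\min\{|\mathcal K(x_j,y_j)|,|\mathcal K(y_j,x_j)|\}\ge c\,(D\ell_j)^{-n}.
\]
The size estimate for the kernel forces $|x_j-y_j|\le CD\ell_j$. Let $Q_j'$ be the
translate of~$Q_j$ with centre~$x_j$. By the regularity of the kernel, we can fix~$D$,
depending only on $T$, $n$ and~$m$, so that $Q_j'$ has positive distance from~$Q_j$ and
\begin{equation}\label{eq:flat}
\Big|\frac{\mathcal K(x,y)}{\mathcal K(x_j,y_j)}-1\Big|
+\Big|\frac{\mathcal K(y,x)}{\mathcal K(y_j,x_j)}-1\Big|\le\frac1{2m}
\quad\text{for }x\in Q_j',\ y\in Q_j.
\end{equation}

If $i<j$ and $Q_i'$ meets~$Q_j'$, then $Q_i$ lies in the concentric dilate $C_1Q_j$, where
$C_1\ge1$ depends only on $T$, $n$ and~$m$. The sum of $|Q_i|\le2|E_i|$ over these~$i$ is
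thus at most $2C_1^n|Q_j|$. With $\gamma:=\frac14C_1^{-n}$, we can therefore choose
successively pairwise disjoint sets $F_j\subseteq Q_j'$ with $|F_j|=\gamma|Q_j|$. Define
\[
Sf:=\sum_j\frac{\one_{F_j}}{|Q_j|}\int_{E_j}f\,dy,\qquad
T_0f:=\sum_j\frac{\one_{F_j}\,T(\one_{E_j}f)}{|Q_j|\,\mathcal K(x_j,y_j)}.
\]
Let $N$ be the norm of~$S$ on the bounded functions of compact support in~$X$. It is
finite because the sum is finite. For independent random signs~$\epsilon_j$, the function
$T_0f$ is the expectation of
\[
\Big(\sum_j\frac{\epsilon_j\one_{F_j}}{|Q_j|\,\mathcal K(x_j,y_j)}\Big)\,
T\Big(\sum_i\epsilon_i\one_{E_i}f\Big),
\]
so $\|T_0f\|_X\le c^{-1}D^n\|T\|\,\|f\|_X$. Apply Lemma~\ref{le:coord} to~$f$ on
each~$E_j$, and join the multipliers into functions~$\sigma_i$. By~\eqref{eq:flat}
and~\eqref{eq:coord},
\[
|(T_0f-Sf)\cdot g|\le\frac1{2m}\sum_{i=1}^m|S(\sigma_if)\cdot g|
\quad\text{almost everywhere},
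\]
whence $\|T_0f-Sf\|_X\le\frac12N\|f\|_X$. It follows that $N\le2c^{-1}D^n\|T\|$.

Exchanging $E_j$ and~$F_j$ gives the same bound for
$S'f:=\sum_j|Q_j|^{-1}\one_{E_j}\int_{F_j}f\,dy$. Finally, $T_\mathcal Ef$ equals $S'Sf$
multiplied by a scalar function bounded by~$2/\gamma$. This bounds $T_\mathcal E$ uniformly
on bounded functions of compact support, and hence on~$X$ by truncation and Fatou's
lemma.
\end{proof}

\section{Proof of the Integral Test}
\label{sec:test}

Fix an integrand~$\Phi$. It is convenient to replace the volume product by the quantity
\[
a_Q(\lambda):=\frac1\lambda\,\sup\Big\{\fint_Q\fint_Q|f(y)\cdot g(x)|\,d\mu(y)\,d\mu(x)\ :\
\av{\Phi(f)}_Q\le\lambda,\ \av{\Phi^*(g)}_Q\le\lambda\Big\}.
\]

\begin{lemma}[Volume product]\label{le:volume}
The number $a_Q(\lambda)$ is positive and finite, and there is $C_m\ge1$, depending only
on~$m$, such that
\[
C_m^{-1}\,a_Q(\lambda)^{-m}\le v_Q(\lambda)\le C_m\,a_Q(\lambda)^{-1}.
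\]
\end{lemma}
\begin{proof}
Write $K:=K_Q(\lambda)$ and $K^*:=K_Q^*(\lambda)$. These are symmetric convex bodies; we
denote their polars by $K^\circ$ and~$(K^*)^\circ$. Put
\[
b:=\lambda\max\{\xi\cdot\eta\ :\ \xi\in(K^*)^\circ,\ \eta\in K^\circ\},
\quad\text{so that}\quad\lambda\,(K^*)^\circ\subseteq b\,K.
\]
Let $G$ be the closure of the convex set $\{\av f_Q:\av{\Phi(f)}_Q\le\lambda\}$. We claim
that
\begin{equation}\label{eq:polar}
\lambda\,(K^*)^\circ\subseteq G\subseteq2\lambda\,(K^*)^\circ.
\end{equation}
The second inclusion is Young's inequality. For the first, let $\eta\in\partial K^*$.
Lemma~\ref{le:toolbox}(c), applied to~$\Phi^*$ and $\eta\one_Q$, gives~$f$ with
$\av{\Phi(f)}_Q\le\lambda=\av f_Q\cdot\eta$. So the support function of~$G$ dominates that
of $\lambda(K^*)^\circ$. Likewise, \eqref{eq:polar} holds for the set~$G^*$ defined
by~$\Phi^*$, with $K^\circ$ in place of~$(K^*)^\circ$.

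The double average in the definition of $a_Q(\lambda)$ is at least
$\av f_Q\cdot\av g_Q$. By~\eqref{eq:coord}, it is at most a sum of $m$ products
$\av{\sigma_if}_Q\cdot\av{\tau_ig}_Q$ with $|\sigma_i|,|\tau_i|\le1$, whose factors lie in
$G$ and~$G^*$. Hence $b\le a_Q(\lambda)\le4m\,b$.

Neither $b$ nor $v_Q(\lambda)$ changes if we apply an invertible matrix to~$K^*$ and its
inverse transpose to~$K$. By John's theorem, we may thus assume that
$\mathbb B\subseteq K^*\subseteq\sqrt m\,\mathbb B$, where $\mathbb B$ is the unit ball.
Then $K$ contains the ball of radius $\lambda/(b\sqrt m)$, which gives the lower bound.
Next, $K\subseteq2\lambda\mathbb B$ by Young's inequality, and $K^\circ$ contains a vector
of length at least $b/\lambda$. So $K$ also lies in a slab of width $2\lambda/b$, which
gives the upper bound.
\end{proof}

For $A>0$, define $H_A$ in the same way as~$h_\varepsilon$, with the inequality
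$v_Q(\lambda)<\varepsilon$ replaced by $a_Q(\lambda)>A$. By Lemma~\ref{le:volume},
condition~(iii) of Theorem~\ref{th:test} holds if and only if $H_A\in L^1$ for some~$A$.

\begin{proof}[Proof of Theorem~\ref{th:test}]
Admissibility is Lemma~\ref{le:toolbox}(d).

\paragraph*{Step~1: The top level.} Assume that $H_A\in L^1$. We claim that only finitely
many cubes satisfy $a_Q(1/\mu(Q))>A$. On each such cube, $H_A\ge1/\mu(Q)$. If there were
infinitely many, then by Ramsey's theorem one grid would contain an infinite sequence of
them that is either pairwise disjoint or strictly monotone. In the first case $H_A$ has
integral at least~$1$ over each cube. In the second it has integral at least
$1/C_\mathrm D$ over the difference of any two consecutive cubes, by~\eqref{eq:ring}. Both
cases contradict $H_A\in L^1$. Increasing~$A$, which only decreases~$H_A$, we may
therefore assume that $a_Q(1/\mu(Q))\le A$ for all $Q\in\D$.

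\paragraph*{Step~2: Proof that (iii) implies (i).} Let $\mathcal E\in\mathfrak E$,
$\varrho(f)\le1$, $\varrho^*(g)\le1$ and $\delta>0$. For $E\in\mathcal E$ with cube
$Q=Q_E$, put
\[
\lambda_E:=\min\Big\{\frac1{\mu(Q)},\
\frac1{\mu(Q)}\int_E\big(\Phi(f)+\Phi^*(g)\big)\,d\mu+\av{H_A}_E+\delta\Big\}.
\]
Either $\lambda_E=1/\mu(Q)$, or $\lambda_E>H_A(x)$ for some $x\in Q$. In both cases
$a_Q(\lambda_E)\le A$. Moreover, $\av{\Phi(f\one_E)}_Q\le\lambda_E$ and
$\av{\Phi^*(g\one_E)}_Q\le\lambda_E$. Hence
\begin{align*}
\int_\Omega|T_\mathcal Ef\cdot g|\,d\mu
&\le\sum_{E\in\mathcal E}\frac2{\mu(Q_E)}\int_E\int_E|f(y)\cdot g(x)|\,d\mu(y)\,d\mu(x)\\
&\le2A\sum_{E\in\mathcal E}\lambda_E\,\mu(Q_E)
\le2A\Big(2+2\|H_A\|_1+\delta\sum_{E\in\mathcal E}\mu(Q_E)\Big).
\end{align*}
Letting $\delta\to0$, we obtain $[L^\Phi]<\infty$.

\paragraph*{Step~3: Proof that (i) implies (iii).} By Theorem~\ref{th:sparse}, there is
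$N>0$ such that $\Lambda_\mathcal S(u,w)\le N$ whenever $\mathcal S$ is $\frac12$-sparse,
$\varrho(u)\le2$ and $\varrho^*(w)\le2$. Put $A:=m^2N$. Let $\mathcal F$ be a finite family
of cubes from one grid, with levels $\lambda_Q\le1/\mu(Q)$ such that $a_Q(\lambda_Q)>A$.
We show that
\begin{equation}\label{eq:finite}
\int_\Omega\max_{Q\in\mathcal F}\lambda_Q\one_Q\,d\mu\le2.
\end{equation}
Monotone convergence then gives $\|H_A\|_1\le2J$.

As in the covering argument of C\'ordoba and Fefferman~\cite{CF75}, go through the cubes in
order of decreasing~$\lambda_Q$, and keep a cube if at most half of it is covered by those
kept before. The kept cubes form a $\frac12$-sparse family~$\mathcal S$. Every
$Q\in\mathcal F$ with $\lambda_Q>\lambda$ is at least half covered by the kept cubes whose
level exceeds~$\lambda$. Summing over the maximal such~$Q$ and integrating in~$\lambda$,
we bound the integral in~\eqref{eq:finite} by $2\sum_{Q\in\mathcal S}\lambda_Q\mu(Q)$. It
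remains to show that this sum is less than~$1$.

Suppose it is not. Each term is at most~$1$, so after discarding cubes we may assume that
\[
1\le\sum_{Q\in\mathcal S}\lambda_Q\,\mu(Q)\le2.
\]
For $Q\in\mathcal S$, choose $f_Q$ and $g_Q$ supported in~$Q$, with $\varrho(f_Q)$ and
$\varrho^*(g_Q)$ at most $\lambda_Q\mu(Q)$, such that
\[
\frac1{\mu(Q)}\int_Q\int_Q|f_Q(y)\cdot g_Q(x)|\,d\mu(y)\,d\mu(x)>A\,\lambda_Q\,\mu(Q).
\]
The supports overlap, but at each point $m$ of these vectors control all the others.
Indeed, apply~\eqref{eq:auerbach} to the finite set $\{f_Q(y):Q\in\mathcal S\}$, breaking
ties by a fixed enumeration. This gives measurable functions $u_1,\dots,u_m$ such that
every $f_Q(y)$ is a combination of the $u_i(y)$ with coefficients in $[-1,1]$. Each
$u_i(y)$ is zero or one of the $f_Q(y)$, so $\varrho(u_i)\le\sum_Q\varrho(f_Q)\le2$.
Construct $w_1,\dots,w_m$ from the $g_Q$ in the same way. Then
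$|f_Q(y)\cdot g_Q(x)|\le\sum_{i,j}|u_i(y)\cdot w_j(x)|$, and therefore
\[
A\le A\sum_{Q\in\mathcal S}\lambda_Q\,\mu(Q)
<\sum_{i,j=1}^m\Lambda_\mathcal S(u_i,w_j)\le m^2N=A.
\]
This contradiction proves~\eqref{eq:finite}.

\paragraph*{Step~4: Equivalence of (i) and (ii).} Assume~(i), and restrict the supremum
in~(ii) to finitely many cubes. It then equals $\Phi(u)$ for a measurable function~$u$
whose value at~$x$ is zero or one of the averages $\av f_Q$ with $Q\ni x$. Since
$|u\cdot g|\le\mathcal M(f,g)$, we have $\|u\|_\Phi\le C$, and (ii) follows by monotone
convergence.

Conversely, assume~(ii), and let $\mathcal E\in\mathfrak E$ and $\varrho(f)\le1$. For signs
$\epsilon_E$, put $f_\epsilon:=\sum_E\epsilon_E\one_Ef$. By~(ii), the functions
$\sum_E\epsilon_E\one_E\av{f_\epsilon}_{Q_E}$ are uniformly bounded in~$L^\Phi$. Their mean
over all choices of signs is $\sum_E\one_E\av{f\one_E}_{Q_E}$, and $T_\mathcal Ef$ is
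obtained from it by a scalar factor bounded by~$2$.
\end{proof}

\section{Matrix Weights and Variable Exponents}
\label{sec:matrix}

In this section we first consider integrands of the form
\begin{equation}\label{eq:power}
\Phi(x,\xi)=\sum_{i=1}^m|\xi\cdot w_i(x)|^{p_i(x)},\qquad
\Phi^*(x,\eta)=\sum_{i=1}^mc_i(x)\,|\eta\cdot w_i^*(x)|^{p_i'(x)}.
\end{equation}
Here $\{w_i(x)\}$ is a basis of~$\R^m$, $\{w_i^*(x)\}$ is the dual basis, and
$c_i=(p_i-1)p_i^{-p_i'}$ is bounded above and below. For these integrands, two levels
control all the levels between them.

\begin{lemma}[Convexity in the level]\label{le:convex}
Let $\Phi$ be as in~\eqref{eq:power}. If $0<\lambda_0\le\lambda\le\lambda_1$, then
\[
a_Q(\lambda)\le m^2\max\{a_Q(\lambda_0),a_Q(\lambda_1)\}.
\]
\end{lemma}
\begin{proof}
Let $\av{\Phi(f)}_Q\le\lambda$ and $\av{\Phi^*(g)}_Q\le\lambda$. Split $f$ and~$g$ into
the pieces $f_i:=(f\cdot w_i)w_i^*$ and $g_j:=(g\cdot w_j^*)w_j$. For $t>0$ we have
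$\Phi(t^{1/p_i}f_i)\le t\,\Phi(f)$ and $\Phi^*(t^{1/p_j'}g_j)\le t\,\Phi^*(g)$. Hence
\[
\frac1\lambda\fint_Q\fint_Qt^{\frac1{p_i(y)}-\frac1{p_j(x)}}\,
|f_i(y)\cdot g_j(x)|\,d\mu(y)\,d\mu(x)\le a_Q(t\lambda).
\]
The left-hand side is a convex function of $\log t$. Its value at $t=1$ is therefore at
most the larger of its values at $\lambda_0/\lambda$ and $\lambda_1/\lambda$. Summing over
$i$ and~$j$ gives the claim.
\end{proof}

The top level corresponds to the single-cube condition. Indeed, for any integrand,
\eqref{eq:coord} and Young's inequality give
\begin{equation}\label{eq:top}
a_Q\big(1/\mu(Q)\big)\le2m\,\|T_{\{Q\}}\|_{L^\Phi\to L^\Phi}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:cubes}\textnormal{(a)}]
Necessity is contained in Theorem~\ref{th:avg}. For sufficiency, note that
$|\xi|\le m+\Phi(x,\xi)$ and $|\eta|\le m+C\Phi^*(x,\eta)$, because the frame is
orthonormal. Thus $a_Q(1)$ is bounded uniformly in~$Q$. By~\eqref{eq:top} and
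Lemma~\ref{le:convex}, there is~$A$ with $a_Q(\lambda)\le A$ whenever
$1\le\lambda\le1/\mu(Q)$. So $H_A\le1$, and this is integrable since $\mu(\Omega)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
Let $\Phi$ be as in~\eqref{eq:power}, with $p_i=p$ and with $w_i$ the rows of~$W$. Then
$\Phi$ and $\Phi^*$ are comparable to $|W\xi|^{p(x)}$ and $|W^{-1}\eta|^{p'(x)}$. For
scalar~$u$ we have
\[
\mathcal M(f,g)\le|W^{-1}g|\,M_W(Wf),\qquad
|u|\,M_W(Wf)\le\sum_{i=1}^m\mathcal M(f,u\,w_i).
\]
So $M_W$ is bounded on~$L^{p(\cdot)}$ if and only if $\mathcal M$ is bounded on~$L^\Phi$.
Likewise, $M_{W^{-1}}$ on~$L^{p'(\cdot)}$ corresponds to $\mathcal M$ on~$L^{\Phi^*}$. Put
$\kappa(x,y):=\|W(x)W(y)^{-1}\|=\|W(y)^{-1}W(x)\|$.

\paragraph*{Step~1: Necessity.} Let $M_W$ be bounded. By Theorem~\ref{th:avg},
$W\in\mathcal A_{p(\cdot)}$ and $M_{W^{-1}}$ is bounded on~$L^{p'(\cdot)}$. For $u\ge0$,
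define
\[
Pu(x):=\sup_{Q\ni x}\fint_Q\kappa(x,y)\,u(y)\,d\mu(y),\qquad
P'u(x):=\sup_{Q\ni x}\fint_Q\kappa(y,x)\,u(y)\,d\mu(y).
\]
The norm of a matrix is at most the sum of the lengths of its columns, so $P$ is bounded
on~$L^{p(\cdot)}$ and $P'$ on~$L^{p'(\cdot)}$. Hence the monotone map
\[
\Gamma h:=\big(P(h^{1/p})\big)^p+\big(P'(h^{1/p'})\big)^{p'}
\]
satisfies $\|\Gamma h\|_1\le C_0$ for some $C_0\ge1$ whenever $h\ge0$ and $\|h\|_1\le1$.
Take $h_0>0$ with $\|h_0\|_1=\frac12$, and put $h_{k+1}:=h_0+(2C_0)^{-1}\Gamma h_k$. This
sequence increases, and $\|h_k\|_1\le1$. By monotone convergence, its limit~$h$ satisfies
$\Gamma h\le2C_0h$, which implies~\eqref{eq:density}.

\paragraph*{Step~2: Sufficiency.} Fix a cube~$Q$. Put $\phi:=h^{1/p}$, $\psi:=h^{1/p'}$,
$\lambda_Q:=\essinf_Qh$, and
\[
\alpha(x):=\fint_Q\kappa(x,y)\,\phi(y)\,d\mu(y),\qquad
\beta(y):=\fint_Q\kappa(x,y)\,\psi(x)\,d\mu(x).
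\]
By~\eqref{eq:density}, $\alpha\le C\phi$ and $\beta\le C\psi$ almost everywhere on~$Q$. We
use the inequality $\kappa(x,y)\le\kappa(x,z)\kappa(z,y)$ twice. First, for almost every
$z\in Q$ it gives
\[
0<\av{\alpha\psi}_Q=\av{\beta\phi}_Q\le\alpha(z)\,\beta(z)\le C^2h(z).
\]
Thus $\lambda_Q>0$. Since $\phi^{p-1}=\psi$ and $\psi^{p'-1}=\phi$, we also obtain
\begin{equation}\label{eq:ab}
\av{(\alpha/C)^p}_Q\le C^{-1}\av{\alpha\psi}_Q\le C\lambda_Q,\qquad
\av{(\beta/C)^{p'}}_Q\le C^{-1}\av{\beta\phi}_Q\le C\lambda_Q.
\end{equation}
Second, $\lambda_Q\,\kappa(x,y)\le\kappa(x,z)\phi(z)\cdot\kappa(z,y)\psi(z)$. Taking square
roots, averaging in~$z$ and applying the Cauchy--Schwarz inequality, we get
$\lambda_Q\,\kappa(x,y)\le\alpha(x)\beta(y)$.

Now let $\av{\Phi(f)}_Q\le\lambda_Q$ and $\av{\Phi^*(g)}_Q\le\lambda_Q$. Since
$|f(y)\cdot g(x)|\le\kappa(x,y)\,|Wf|(y)\,|W^{-1}g|(x)$, Young's inequality
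and~\eqref{eq:ab} give
\[
\fint_Q\fint_Q|f(y)\cdot g(x)|\,d\mu(y)\,d\mu(x)
\le\frac1{\lambda_Q}\,\av{\beta\,|Wf|}_Q\,\av{\alpha\,|W^{-1}g|}_Q\le C'\lambda_Q,
\]
with $C'$ independent of~$Q$. So $a_Q(\lambda_Q)\le C'$. By~\eqref{eq:top} and
Lemma~\ref{le:convex}, there is~$A$ with $a_Q(\lambda)\le A$ whenever
$\lambda_Q\le\lambda\le1/\mu(Q)$. Therefore $H_A\le h$ almost everywhere, and
Theorem~\ref{th:test} applies.
\end{proof}

For general integrands, the averaging criterion can be checked directly under continuity
and decay conditions of the kind used in partial differential
equations~\cite{CGSW21,H23}.

\begin{corollary}[Continuous integrands]\label{co:cont}
Let $\Phi$ be an integrand. Suppose there are $C\ge1$ and $h\in L^1(\Omega,\mu)$ with
$0\le h\le1$ such that, for all $Q\in\D$ and $x,y\in Q$,
\[
\Phi(y,\xi)\le\max\Big\{1,\frac1{\mu(Q)}\Big\}
\ \implies\
\Phi(x,\xi/C)\le\Phi(y,\xi)+h(x)+h(y).
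\]
Then $L^\Phi$ satisfies the conditions of Theorem~\ref{th:avg}.
\end{corollary}
\begin{proof}
Let $\varrho(f)\le1$ and $E\in\mathcal E\in\mathfrak E$. Put $N:=\max\{1,1/\mu(Q_E)\}$ and
$t:=\max\{1,\Phi(f)/N\}$. Then $\av t_E\le3$, $t\,\Phi(f/t)\le\Phi(f)$,
$\Phi(f/t)\le N$ and $th\le h+\Phi(f)$. For $x\in E$, Jensen's inequality with the
weight~$t/3$ gives
\[
\Phi\Big(x,\frac{\av f_E}{3C}\Big)
\le\fint_E\frac{t(y)}3\,\Phi\Big(x,\frac{f(y)}{C\,t(y)}\Big)\,d\mu(y)
\le h(x)+\av{\Phi(f)+h}_E.
\]
Integrating over~$E$ and summing, we obtain $\varrho(T_\mathcal Ef/(3C))\le1+2\|h\|_1$.
\end{proof}

\section{Whole Cubes Do Not Suffice}
\label{sec:example}

It remains to prove Theorem~\ref{th:cubes}(b). We encode a commutator in a rotating frame,
as is done with triangular matrix weights in~\cite{GPTV04}. Averaging over disjoint cubes
then sees only the John--Nirenberg norm of the symbol, whereas singular integrals see its
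Lebesgue norm. For $1<r<\infty$ and $U\subseteq\R^n$, put
\[
\|b\|_{JN_r(U)}^r:=\sup\sum_j|Q_j|\,\Big(\fint_{Q_j}|b-\av b_{Q_j}|\,dx\Big)^r,
\]
where the supremum is over finite families of disjoint cubes in~$U$. We use three known
results.
\begin{enumerate}
\item[(A)] By the weak-type inequality of John and Nirenberg~\cite{JN61}, for $1\le t<r$
and every cube~$Q$,
\[
|Q|^{1/r}\,\av{|b-\av b_Q|^t}_Q^{1/t}\le C\,\|b\|_{JN_r(Q)}.
\]
\item[(B)] Dafni, Hyt\"onen, Korte and Yue~\cite{DHKY18} proved that $JN_r\ne L^r$ on a
cube, and Takala~\cite{T22} proved that the closure of $C_c^\infty(\R^n)$ in $JN_r(\R^n)$
is not contained in $L^r(\R^n)+\R$. Hence the ratio $\|b\|_r/\|b\|_{JN_r(\R^n)}$ is
unbounded on $C_c^\infty(\R^n)$.
\item[(C)] Let $1<p<q<\infty$ and $\frac1r=\frac1p-\frac1q$. By a theorem of
Hyt\"onen~\cite{Hy21}, if the commutator of~$b$ with a Riesz transform is bounded from
$L^q(\R^n)$ to $L^p(\R^n)$, then $b-c\in L^r(\R^n)$ for some constant~$c$.
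\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:cubes}\textnormal{(b)}]
Put $\frac1r:=\frac1p-\frac1q$. Then $r\ge n$, $p<r$ and $q'<r$.

\paragraph*{Step~1: The frame.} By~(B), there are $b_k\in C_c^\infty(\R^n)$, $k\ge1$, with
$\|b_k\|_{JN_r(\R^n)}\le2^{-k}$ and $\|b_k\|_r\ge1$. Both norms are invariant under
translations and under the scaling $b\mapsto\delta\,b(\delta^{r/n}\,\cdot)$. We may thus
assume that $\|b_k\|_\infty+\|\nabla b_k\|_\infty\le2^{-k}$, that the supports are
disjoint and escape to infinity, and that their union has a complement of infinite
measure. Then $b:=\sum_kb_k$ is smooth, $|b|\le1$, $\|b\|_{JN_r(\R^n)}\le1$, and
$b-c\notin L^r$ for every constant~$c$. Since $n/r\le1$,
\begin{equation}\label{eq:holder}
|b(x)-b(y)|\le2\min\{1,|x-y|\}\le2\,|x-y|^{n/r}.
\end{equation}
With $\nu:=(1+b^2)^{1/2}$, define $e_1:=\nu^{-1}(1,b)$ and $e_2:=\nu^{-1}(-b,1)$. For
$f=u_1e_1+u_2e_2$, the norm $\|f\|_\Phi$ is comparable to $\|u_1\|_p+\|u_2\|_q$. Moreover,
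\begin{equation}\label{eq:angle}
e_1(x)\cdot e_2(y)=\frac{b(x)-b(y)}{\nu(x)\,\nu(y)}.
\end{equation}

\paragraph*{Step~2: Averaging over disjoint cubes is bounded.} Let $\mathcal Q$ be a family
of pairwise disjoint cubes, and put
\[
Su(x):=\sum_{Q\in\mathcal Q}\one_Q(x)\fint_Q|b(x)-b(y)|\,|u(y)|\,dy.
\]
By~\eqref{eq:angle},
\[
|T_\mathcal Qf\cdot e_1|\le T_\mathcal Q|u_1|+Su_2,\qquad
|T_\mathcal Qf\cdot e_2|\le T_\mathcal Q|u_2|+Su_1.
\]
Since $T_\mathcal Q$ is a contraction on $L^p$ and on~$L^q$, it suffices to bound $S$ from
$L^p$ to~$L^q$ and from $L^q$ to~$L^p$, uniformly in~$\mathcal Q$.

By~\eqref{eq:holder}, $Su\le C|Q|^{1/r}\av{|u|}_Q$ on~$Q$, so
$\|\one_QSu\|_q\le C\|\one_Qu\|_p$. The first bound follows because $\ell^p\subset\ell^q$.
For the second, write $|b(x)-b(y)|\le|b(x)-\av b_Q|+|b(y)-\av b_Q|$. H\"older's inequality
and~(A) give
\begin{align*}
\|\one_QSu\|_p
&\le|Q|^{1/r}\Big(\av{|b-\av b_Q|^p}_Q^{1/p}+\av{|b-\av b_Q|^{q'}}_Q^{1/q'}\Big)\,\|\one_Qu\|_q\\
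&\le C\,\|b\|_{JN_r(Q)}\,\|\one_Qu\|_q.
\end{align*}
Since $\sum_{Q\in\mathcal Q}\|b\|_{JN_r(Q)}^r\le\|b\|_{JN_r(\R^n)}^r\le1$, H\"older's
inequality for sums yields $\|Su\|_p\le C\|u\|_q$.

\paragraph*{Step~3: Singular integrals are unbounded.} Let $R$ be a Riesz transform, and
let $f=\nu\,u\,e_2=(-bu,u)$, where $u$ is bounded with compact support. Then
$\|f\|_\Phi\le C\|u\|_q$ and $Rf\cdot e_1=\nu^{-1}[b,R]u$. If $R$ were bounded
on~$L^\Phi$, then $[b,R]$ would be bounded from $L^q$ to~$L^p$. By~(C), this contradicts
the choice of~$b$. So every Riesz transform is unbounded on~$L^\Phi$, and by
Theorem~\ref{th:avg} so is~$\mathcal M$.
\end{proof}

\end{document}
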